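\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[equation]{}

\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\sigbar}{\overline{\sigma}}
\newcommand{\psibar}{\overline{\psi}}
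\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\wt}{\widetilde}
\newcommand{\hh}{\operatorname{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Multiplicity one over CM fields]{Multiplicity one and freeness of Hecke modules over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyengar, Khare and Manning showed, under standard conjectures, that the lowest localized homology group of an arithmetic manifold for $\PGL_2$ over a totally complex field is free of rank one over its Hecke algebra, provided the residual representation has a suitable geometric lift. For CM fields we remove the assumption that a lift exists, under a genericity condition and, over imaginary quadratic fields, for split residue characteristic. The theorem applies to homology that is entirely torsion. The rank is computed in the boundary of a Shimura variety for $\mathrm{U}(2,2)$.
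\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Diamond's proof \cite{Dia} that the localized homology of a modular curve is free over the Hecke algebra combines patching with one piece of information from characteristic zero, the classical multiplicity one theorem. Over a number field $F$ with complex places that information may be missing, because the localized homology of the manifolds $Y_0(\mcn)$ attached to $\PGL_2$ can be a finite group.

Earlier results, all conditional on standard conjectures about torsion classes, reflect this. At minimal level Calegari and Geraghty \cite{CG} prove that the lowest homology group is free of some rank $\mu$, which they determine only when there is a class in characteristic zero. At a non-minimal level $\mcn_\Sigma$, Iyengar, Khare and Manning \cite{IKM1} prove that it has the form $\TT_\Sigma^\mu\oplus W$. For totally complex $F$ they then show \cite[Theorem~5.5]{IKM2} that $\mu=1$ and $W=0$ if the residual representation $\rhobar$ has a geometric lift that ramifies at every prime of $\Sigma$ and has restricted ramification elsewhere. This is their Hypothesis~5.1, and whether it always holds is open. We know of no earlier determination of $\mu$ that does not use a lift.

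Theorem~\ref{th:main} gives $\mu=1$ and $W=0$ for CM fields with no lifting hypothesis, under the same Conjectures A--D of \cite{IKM1}. The residue characteristic is a prime $\ell\ge5$ unramified in $F$, which must split if $F$ is imaginary quadratic. We also ask that $\rhobar$ be decomposed generic. This is automatic when its image contains $\mathrm{SL}_2(\mathbb F_\ell)$. Even for $\Sigma=\es$ the theorem is a new multiplicity one statement for mod $\ell$ eigenclasses.

The classes of characteristic zero that are missing on $\PGL_2$ are found on $\mathrm U(2,2)$. A twist of the patched module for $\PGL_2$ occurs in the patched boundary cohomology of the unitary Shimura variety. Additional Taylor--Wiles primes make two Asai Selmer groups as small as their Euler characteristics allow. The patched unitary Hecke algebra is then a determinantal ring at the generic point of the boundary. The Galois action on \'etale cohomology cuts out a module of rank one over this ring, and a local cohomology calculation shows that its boundary part is cyclic. This yields Theorem~\ref{th:rank}, the main technical result.

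Several tools are borrowed. The use of the unitary boundary comes from \cite{HLTT,Sch}, and the choice of weights to move boundary classes between degrees from \cite{ACC}. Patching at a point of characteristic zero of a pseudodeformation space follows \cite{Pan,NT}, and Selmer groups for sequences of primes are used in \cite{Swe}. Section~\ref{se:selmer} combines the twisting method of \cite{MR} with a pairing of the kind introduced in \cite{MT}. The bounds on reducibility ideals are those of \cite{BC09}. Viewing Eisenstein cohomology as local cohomology is suggested by the conjectures surveyed in \cite{EGH}.

One expects freeness, of rank $2^{r_1}$, over every number field with $r_1$ real places. We do not prove this. The method needs a Shimura variety, and so says nothing about fields that are not CM. Over imaginary quadratic fields it needs a change of weight, which we carry out only for split $\ell$.

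\section{Complexes over a determinantal ring}

Let $\KK$ be a field and $1\le a\le b$. Write $D_{a,b}(\KK)$ for the quotient of $\KK[\![t_{ij}]\!]$ by the $2\times2$ minors of the $a\times b$ matrix $(t_{ij})$. It is the completed cone over $\PP=\PP^{a-1}\times\PP^{b-1}$, and is a normal domain of dimension $a+b-1$.

\begin{proposition}\label{pr:cyclic}
Let $\Lambda$ be a complete regular local ring of dimension $a+b-1$, and $C$ a bounded complex of finite free $\Lambda$-modules in degrees $\ge0$. Let $(A,\mathfrak n)$ be a finite local $\Lambda$-algebra acting on $C$ in the derived category. Suppose that
\begin{enumerate}[\quad\rm(1)]
\item $\mathfrak n\hh^i(C)=0$ for $i>0$;
\item $A$ acts on $L=\hh^0(C)$ through a quotient $T\cong D_{a,b}(\KK)$, over which $L$ has rank at most one.
\end{enumerate}
Then the $A$-module $\hh^{a-1}(C)$ is cyclic.
\end{proposition}

\begin{proof}
As the kernel of a map of free $\Lambda$-modules, $L$ is torsion-free and satisfies $(S_2)$. Hence it is reflexive over $T$. If $a=1$, then $T$ is regular and $L$ is free of rank at most one.

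Suppose $a\ge2$. The local cohomology of $C$ vanishes in degrees below $a+b-1$, and the cohomology of $\tau_{>0}C$ has finite length. The triangle $L\to C\to\tau_{>0}C$ therefore gives an $A$-linear isomorphism $\hh^{a-1}(C)\cong\hh^a_{\mathfrak n}(L)$. We may assume that this module is nonzero.

The blow-up of the closed point of $\operatorname{Spec}T$ is regular, with exceptional divisor $\PP$. A line bundle on it is determined by its restriction to $\PP$, since $\hh^1(\PP,\mco(n,n))=0$ for $n>0$. So $L$ is the completion of $\bigoplus_n\hh^0(\PP,\mco(n-e,n))$ for some integer $e$, and $\hh^a_{\mathfrak n}(L)=\bigoplus_n\hh^{a-1}(\PP,\mco(n-e,n))$. After possibly exchanging the factors when $a=b$, the K\"unneth formula gives
\[
\hh^a_{\mathfrak n}(L)=\bigoplus_{0\le n\le e-a}\hh^{a-1}(\PP^{a-1},\mco(n-e))\otimes\hh^0(\PP^{b-1},\mco(n))\,.
\]
If $e>a$, then $t_{11}$ is nonzero on the summand $n=0$, contrary to (1). Thus $e=a$, and the module has length one.
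\end{proof}

\section{The setup}\label{se:setup}

\begin{chunk}\label{ch:standing}
Let $F$ be a CM field with maximal totally real subfield $F^+$, let $f=[F^+:\QQ]$, and let $c$ be a complex conjugation. Fix a prime $\ell\ge5$ unramified in $F$. The coefficient field $E/\QQ_\ell$, with integers $\mco$, uniformizer $\varpi$ and residue field $k$, is enlarged whenever convenient. The cyclotomic character $\eps$ has Hodge--Tate weight $1$.

The notation $Y_0(\mcn_\Sigma)$, $K_0(\mcn_\Sigma)$, $\TT_\Sigma$ and $\fm_\Sigma$ is that of \cite[\S5]{IKM2}. We start from a non-Eisenstein maximal ideal of level $\mcn_\es$, prime to $\ell$. We assume that its Galois representation $\rhobar$ has conductor $\mcn_\es$ and is absolutely irreducible on $G_{F(\zeta_\ell)}$. The finite set $\Sigma$ consists of primes $w\nmid\ell\mcn_\es$ with $q_w\not\equiv1\pmod\ell$, at which $\rhobar(\Frob_w)$ has eigenvalues $\epsilon_w$ and $q_w\epsilon_w$ for a sign $\epsilon_w$. We abbreviate $\fm_\Sigma$ to $\fm$, also at other levels.

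Conjectures A--D of \cite{IKM1} are assumed throughout. We use A and B in the following form. At any level $K'$, the localized Hecke algebra of the complex $\RG(Y_{K'},\mco)$ carries a deformation of $\rhobar$ with determinant $\eps$. This deformation is flat at the places above $\ell$ where $K'$ is maximal. It satisfies the usual local-global compatibility at the places where $K'$ has level $K_0(\mcn_\Sigma)$ or Taylor--Wiles level. Conjecture C puts the localized complex in degrees $[f,2f]$, and Conjecture D is Ihara's lemma. We identify $\hh_f(Y_{K'},-)_\fm$ with $\hh^{2f}(Y_{K'},-)_\fm$ by Poincar\'e duality.

Let $K=\prod K_w\subseteq\GL_2(\widehat\mco_F)$ be the preimage of $K_0(\mcn_\Sigma)$. Let $w\nmid\ell$, and let $\pi_w$ be a generic irreducible representation whose parameter lifts $\rhobar|_{G_w}$. The theory of newforms gives
\begin{equation}\label{eq:local}
\dim(\pi_w^{K_w})_\fm\le1\,.
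\end{equation}
Indeed, the conductor of $\pi_w$ is at least that of $\rhobar$. At the primes of $\Sigma$, and at the auxiliary prime of \cite{IKM1}, the ideal $\fm$ selects a simple eigenvalue of $U_w$.
\end{chunk}

\begin{chunk}\label{ch:generic}
We assume that $\rhobar$ is \emph{decomposed generic}: there is a prime $p\ne\ell$, totally split in $F$, such that at each $w\mid p$ the representation $\rhobar$ is unramified and the ratio of its Frobenius eigenvalues is not $p^{\pm1}$. There are then infinitely many such $p$.

This holds if the image of $\rhobar$ contains $\mathrm{SL}_2(\mathbb F_\ell)$. To see this, let $F'$ be the Galois closure of $F$. The projective image of $G_{F'}$ is normal in that of $G_F$, and is nontrivial because it contains the inertia at $\ell$. So it has a simple subgroup $\mathrm{PSL}_2(\mathbb F_{\ell^r})$ of index at most two. Let $F''$ be the Galois closure over $\QQ$ of the field it cuts out. The abelianization of $\mathrm{Gal}(F''/F')$ is killed by $2$, so $\zeta_\ell\notin F''$. Any large $p\not\equiv1\pmod\ell$ that splits in $F''$ will do.
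\end{chunk}

\begin{chunk}\label{ch:weights}
Let $\wt G$ be the quasi-split unitary group in four variables for $F/F^+$. Its Siegel parabolic $P$ has Levi factor $\GL_{2/F}$ and unipotent radical $\mathsf U$. Over $\QQ$, the Lie algebra $\mathfrak u$ of $\mathsf U$ has dimension $d=4f$.

Fix a CM type $\Phi$ of embeddings $F\to E$. An irreducible algebraic representation $\wt\xi$ of $\mathrm{Res}_{F^+/\QQ}\wt G$ is specified by sets $\mch_\tau$ of four integers, for $\tau\in\Phi$. These are the Hodge--Tate weights of the Galois representations of weight $\wt\xi$. By Kostant's theorem, $\hh^*(\mathfrak u,\wt\xi)$ is a sum of $6^f$ irreducible representations $\xi$ of the Levi factor. They are indexed by the choices of two-element subsets $\mch_\tau(\xi)\subset\mch_\tau$, which are the Hodge--Tate weights belonging to the weight $\xi$.

Let $j(\xi)$ be the degree in which $\xi$ occurs. Among the $d$ triples $(\tau,h,h')$ with $h\in\mch_\tau(\xi)$ and $h'\in\mch_\tau\smallsetminus\mch_\tau(\xi)$, the difference $h-h'$ has one sign $j(\xi)$ times and the other sign $d-j(\xi)$ times. Let $n(\xi)$ be the sum of the elements of all the $\mch_\tau(\xi)$. We fix a constituent $\xi_0$, of degree $j$, such that
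\begin{enumerate}
\item[(W1)] $f<j\le2f$;
\item[(W2)] $n(\xi)\ne n(\xi_0)$ for every other constituent $\xi$.
\end{enumerate}
Set $a=j-f$ and $b=3f-j$, so that $1\le a\le b$ and $a+b-1=2f-1$.

Fix also a continuous representation $V$ of $\PGL_2(\mco_F\otimes\ZZ_\ell)$ on a finite free $\mco$-module, and a character $\nu$ of $(\mco_F\otimes\ZZ_\ell)^\times$, such that $V\otimes(\nu\circ\det)$ is a lattice in $\xi_0$. A Galois character has \emph{type $\nu$} if its restriction to inertia is the one that class field theory prescribes for the cohomology of $\GL_1$ with coefficients in $\nu$.
\end{chunk}

\begin{chunk}\label{ch:twist}
By the Grunwald--Wang theorem there is a character $\psibar_0\colon G_F\to k^\times$ of type $\nu\bmod\varpi$ at $\ell$. Choose distinct odd primes $p_1,p_2\ne\ell$. Let $S$ be a finite set of places of $F^+$ containing those above $\ell p_1p_2$ and those at which $F$, $K$ or $\psibar_0$ ramifies. We also put in $S$ the following places, chosen prime to $\ell$ and to the level of $K$:
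\begin{itemize}
\item a place $v_0$ that splits in $F$ and has $q_{v_0}\not\equiv\pm1\pmod\ell$;
\item for each quadratic extension of $F$ from which $\rhobar$ is induced, the place below a prime that is inert in that extension.
\end{itemize}
Let $S'$ be the set of places in $S$ not above $\ell$. Choose $p$ as in \ref{ch:generic}, not below $S$.

For a two-dimensional representation $\sigma$ of $G_F$, put $\sigma^\perp=\sigma^{c,\vee}\otimes\eps^3$ and
\[
W^+(\sigma)=\mathrm{As}(\sigma)\otimes\eps^{-3},\qquad W^-(\sigma)=W^+(\sigma)^\vee,
\]
where $\mathrm{As}$ is tensor induction to $G_{F^+}$. On $G_F$ these are $\Hom(\sigma^\perp,\sigma)$ and $\Hom(\sigma,\sigma^\perp)$. Every complex conjugation fixes a subspace of dimension one in each. In terms of $2\times2$ matrices, $c$ acts by minus the transpose.

Let $\psibar$ be the product of $\psibar_0$ and two Dirichlet characters, of $p_i$-power order and conductor for $i=1,2$, restricted to $G_F$. For $v\in S'$ or $v\mid p$, let $\zeta_v$ be the value of $\psibar$ on a fixed uniformizer $\varpi_v$ of $F_v^+$, viewed as an id\`ele of $F$. The orders of all these $\zeta_v$ can be made arbitrarily large without changing $S$. Put
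\[
\sigbar=\rhobar\otimes\psibar,\qquad \bar r=\sigbar\oplus\sigbar^\perp\,.
\]
We take the orders so large that the following hold.
\begin{enumerate}
\item[(T1)] At each $w$ above $S'$ or $p$, the representation $\sigbar^\perp|_{G_w}$ has no constituent in common with $\sigbar(i)|_{G_w}$, for $i=0,\pm1$.
\item[(T2)] The character $\psibar\,\psibar^c$ has order greater than $4$ on the common kernel of $\rhobar$, $\rhobar^c$ and $\eps$.
\item[(T3)] For $v\in S'$, the elements $\zeta_v^2$ and $\zeta_v^4$ avoid a finite set that depends only on $\rhobar$ and $v$. This set arises in the proof of Lemma~\ref{le:classical}.
\end{enumerate}
By (T1), the modules $W^\pm(\sigbar)$ have no local cohomology at the places of $S'$. Using Teichm\"uller lifts, we extend $\nu$ to $\widehat\mco_F^\times$ so that $\psibar$ has type $\nu\bmod\varpi$ everywhere.

Our level subgroups have pro-order prime to $\ell$ at $v_0$. Their cohomology complexes are therefore direct summands of those at neat levels, and we do not mention neatness again.
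\end{chunk}

\begin{chunk}\label{ch:TW}
Fix a nonprincipal ultrafilter on the positive integers. The phrase ``almost all $N$'' refers to it. A \emph{Taylor--Wiles system} $Q=(Q_N)$ is a sequence of ordered sets of $s$ places of $F^+$, outside $S$ and split in $F$, such that:
\begin{itemize}
\item for each $n$ and almost all $N$, one has $q_v\equiv1\pmod{\ell^n}$ for $v\in Q_N$;
\item at each $w$ above $Q_N$, the matrix $\bar r(\Frob_w)$ has four distinct eigenvalues;
\item $\hh^1(G_{F,S},\ad\rhobar(1))$ injects into $\bigoplus_{w\mid Q_N}\hh^1(F_w,\ad\rhobar(1))$.
\end{itemize}
Here $\ad\rhobar$ has dimension four. An ordering of the eigenvalues of each $\rhobar(\Frob_w)$ is part of the data. The modules $W^\pm(\sigbar)$ have no local cohomology at $Q_N$.
\end{chunk}

\begin{lemma}
Taylor--Wiles systems exist.
\end{lemma}

\begin{proof}
Let $G=G_{F(\zeta_{\ell^N})}$, and let $H$ and $H'$ be the kernels of $\ad\rhobar$ and $\ad\rhobar^c$ on $G$. By Dickson's classification, the group $G/H\cong G/H'$ either has order prime to $\ell$ or contains some $\mathrm{PSL}_2(\mathbb F_{\ell^r})$ with index at most two. So $\bar r(G)$ has no composition factor of order $\ell$.

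Let $\kappa$ be a nonzero class with values in $\ad^0\rhobar(1)$ or in $k(1)$. There is $g\in G$ such that $\rhobar(g)$ has distinct eigenvalues and $\kappa(g)\notin(g-1)\ad\rhobar$. In the first case this is the usual argument, as in \cite[proof of Theorem~2.49]{DDT}. In the second case it holds because $\kappa$ is nonzero on $G$, and hence on $H$.

There is $h\in H$ such that $\rhobar^c(hg)$ has distinct eigenvalues. If $H=H'$, take $h=1$. Otherwise $Hg$ maps onto a coset of a nontrivial normal subgroup of $G/H'$, and such a coset contains a nontrivial element of order prime to $\ell$. By (T2) we can change $h$ so that $\bar r(hg)$ has four distinct eigenvalues. Since $\kappa(H)=\kappa(H\cap\ker\bar r)$, we can also arrange that $\kappa(h)=0$. Now apply Chebotarev's theorem to $hg$, and repeat until no class remains.
\end{proof}

\begin{chunk}\label{ch:patching}
We patch with the ultrafilter, as in \cite[\S6.4]{ACC} and \cite{IKM1}: one takes the ultraproduct modulo each open ideal, and then the inverse limit. Sequences of Hecke operators act on the result.

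Galois groups can be patched too. Let $F_1$ be the field cut out by $\rhobar$, $\rhobar^c$, $\psibar$ and $\psibar^c$. Let $G_N$ be the Galois group over $F^+$ of the maximal pro-$\ell$ extension of $F_1$ unramified outside $S\cup Q_N$. The subgroup fixing $F_1$ has a bounded number of generators. So the quotient of $G_N$ by the $n$th iterated Frattini subgroup of this subgroup has order bounded independently of $N$. Taking the ultraproduct, and then the limit over $n$, gives a topologically finitely generated profinite group $\Gamma^+$. Let $\Gamma$ be its subgroup fixing $F$.

The group $\Gamma^+$ has decomposition groups at the places of $S$ and at the $s$ sequences that make up $Q$. Every element of $\Gamma$ is the Frobenius element of a sequence of places that split in $F$. For a finite module of $\ell$-power order, $\hh^1(\Gamma^+,-)$ equals $\hh^1(G_{F^+,S\cup Q_N},-)$ for almost all $N$. Thus Poitou--Tate duality, the reciprocity law and the Greenberg--Wiles formula hold for $\Gamma^+$ and $\Gamma$: apply them modulo $\varpi^n$ for almost all $N$, and let $n$ grow.
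\end{chunk}

\begin{chunk}\label{ch:P}
Patch the complexes $\RG(Y_{K'},V)_\fm$, where $K'$ is $K$ with Taylor--Wiles level at all $2s$ places above $Q_N$. Let $M_Q(V)$ be the cohomology of the result in degree $2f$. Let $R_\infty(V)$ be the usual power series ring over $\widehat\bigotimes_{w\mid S}R_w$, with the following lifting rings of determinant $\eps$.
\begin{itemize}
\item For $w\nmid\ell$, the ring $R_w$ is the one used in \cite{IKM1}. It is the unramified lifting ring if $K_w$ is maximal.
\item For $w\mid\ell$, it is Kisin's ring of lifts whose twist by a character of type $\nu$ is crystalline of weight $\xi_0$. Its generic fibre is regular \cite{Kis}.
\end{itemize}
We suppress framing variables from the notation. Until Section~\ref{se:applications} we suppose that the following hold for every $Q$.
\begin{enumerate}
\item[(P1)] $M_Q(V)$ is the only cohomology of the patched complex, and is a maximal Cohen--Macaulay $R_\infty(V)$-module.
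\item[(P2)] For any level at $S'$, the deformation ring of $\rhobar\colon\Gamma\to\GL_2(k)$ acts on the patched cohomology, giving the action of the unramified Hecke operators and the diamond operators. At points of its image with values in finite $E$-algebras, the twist by a character of type $\nu$ is crystalline.
\end{enumerate}
For $V=\mco$, property (P1) is the outcome of the patching in \cite{IKM1}, and (P2) is immediate from Conjectures A and B.
\end{chunk}

\begin{chunk}\label{ch:kunneth}
Let $X_{K'}$ be the locally symmetric space for $\GL_{2/F}$ of level $K'$, and $X^1_{K'}$ the one for $\GL_{1/F}$ of level $\det K'$. Suppose that the squares of the central elements of $K'$ have index prime to $\ell$ in $\det K'$. The map $X_{K'}\to Y_{K'}$ is a principal bundle under a compact quotient of the id\`ele class group, and $\det\colon X_{K'}\to X^1_{K'}$ is a translate of squaring on each fibre. As $\ell$ is odd, the Leray--Hirsch theorem gives
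\[
\RG(X_{K'},V\otimes(\nu\circ\det))_{\fm\otimes\psibar}\cong
\RG(Y_{K'},V)_\fm\otimes^{\mathrm L}_\mco\RG(X^1_{K'},\nu)_{\psibar}\,,
\]
with Hecke operators acting diagonally.

The last factor is induced from a Koszul complex on $f-1$ units. The injectivity on $\hh^1(G_{F,S},k(1))$ in \ref{ch:TW} makes the patched Koszul complex a resolution of an $\mco$-flat module, in degree $f-1$. At level $K$, class field theory identifies this module with the universal ring $R^1$ for characters of $\Gamma$ of type $\nu$ lifting $\psibar$. By the same injectivity, $R^1$ is a power series ring in $2s-f+1$ variables. So the patched cohomology of $X_K$ is
\[
\bM=M_Q(V)\widehat\otimes_\mco R^1,\qquad\text{in degree }3f-1\,.
\]
It is finite over the ring $\Lambda=\mco[\![\ZZ_\ell^{4s}]\!]$ of diamond operators. The components of its support are $\mco$-flat, of relative dimension
\[
m=4s-(2f-1)\,.
\]
Their points are representations $\sigma=\rho\otimes\chi$ of $\Gamma$.
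\end{chunk}

\section{Selmer groups at patched points}\label{se:selmer}

\begin{chunk}\label{ch:general}
Suppose that $M_Q(V)$ has rank $\mu\ge1$ on some component of $R_\infty(V)$. Call an $\mco$-point $\sigma=\rho\otimes\chi$ of the support of $\bM$ \emph{general} if
\begin{enumerate}
\item[(G1)] $\hh^0(F_w,\ad\rho(1))=0$ for all $w$ above $S'$;
\item[(G2)] $\rho\otimes\rho^c$ is absolutely irreducible;
\item[(G3)] the fibre of $\bM[1/\ell]$ at $\sigma$ has dimension $\mu$.
\end{enumerate}
Under (G1) the ring $R_\infty(V)$ is regular at $\rho$, so $M_Q(V)$ is free there. Thus a general point lies on a component of the support of $\bM$ along which the rank is $\mu$. A point stays general when we enlarge $Q$ or change $\chi$.

General points exist. On the given component the local lifts can be chosen independently. Condition (G1) holds on a dense open subset \cite[Lemma~1.3.2]{BLGGT}, and there it implies (G3). Choose $\rho$ with nonzero Frobenius trace at the inert primes of \ref{ch:twist}, and with different traces of $\ad\rho$ at the two primes above $v_0$. Then $\rho$ is not induced, and $\ad\rho\not\cong\ad\rho^c$. Its projective image is infinite, because its weights at $\ell$ are distinct. By Goursat's lemma $(\rho,\rho^c)$ has Zariski dense image in $\PGL_2\times\PGL_2$, which gives (G2).
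\end{chunk}

We write $\hh^1_{\mathrm f}$ for Selmer groups with $E$-coefficients, with the Bloch--Kato condition above $\ell$ and no condition at $S'\cup Q$.

\begin{proposition}\label{pr:selmer}
After enlarging $Q$, there is a general point $\sigma$ such that $\hh^1_{\mathrm f}(\Gamma,\ad\sigma)$ has dimension $m$, and the groups $\hh^1_{\mathrm f}(\Gamma^+,W^\pm(\sigma))$ have dimensions $a$ and $b$ in some order.
\end{proposition}

\begin{proof}
The first assertion holds at every general point. At a place of $Q$, the local $\hh^1$ of the lattice in $\ad\sigma(1)$ is torsion-free. A nonzero class in the dual Selmer group would therefore give a nonzero class of $\ad\rhobar(1)$ that is trivial at $Q$, contrary to \ref{ch:TW}. So the Greenberg--Wiles formula gives the dimension $1+2f-4f+4s=m$.

For $W=W^\pm(\sigma)$, each real place contributes $-1$ to that formula. The places above $\ell$ together contribute the number of positive Hodge--Tate weights, which is $j$ for one sign and $4f-j$ for the other. Hence
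\[
\dim\hh^1_{\mathrm f}(\Gamma^+,W)-\dim\hh^1_{\mathrm f}(\Gamma^+,W^\vee(1))
\]
is $a$ for one sign and $b$ for the other. Choose $Q$ and $\sigma$ so that the sum of the dimensions of $\hh^1_{\mathrm f}(\Gamma^+,W^\pm)$ is minimal. Suppose that, for one sign, there is a nonzero class $\kappa'\in\hh^1_{\mathrm f}(\Gamma^+,W^\vee(1))$. Since $a,b\ge1$, there is also a nonzero class $\kappa\in\hh^1_{\mathrm f}(\Gamma^+,W)$. Represent both by integral cocycles. We shall contradict minimality.

\emph{A commutator.} The cup product $\kappa\cup\kappa'$ is everywhere locally trivial. Locally trivial classes in $\hh^2(G_{F^+,S\cup Q_N},\mu_{\ell^n})$ are killed by the class number of $F^+$. So after scaling $\kappa$ there is a continuous cochain $\beta\colon\Gamma^+\to\mco(1)$ with $d\beta=\kappa\cup\kappa'$.

Let $\Gamma_1$ be the kernel of the action on $W\oplus E(1)$. By (T2), some element of order prime to $\ell$ acts trivially on $E(1)$, and on $W$ by a scalar $\zeta$ with $\zeta^2\ne1$. It is central in $\Gamma^+/\Gamma_1$, so $\kappa$ and $\kappa'$ remain nonzero on $\Gamma_1$. It also shows that the irreducible modules $W$ and $W^\vee(1)$ are not isomorphic. Hence $(\kappa,\kappa')(\Gamma_1)$ spans $W\oplus W^\vee(1)$. For $g_1,g_2\in\Gamma_1$ one has
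\[
\beta([g_1,g_2])=\langle\kappa(g_2),\kappa'(g_1)\rangle-\langle\kappa(g_1),\kappa'(g_2)\rangle\,.
\]
So $\beta(z)\ne0$ for some $z=[g_1,g_2]$. Replacing the $g_i$ by powers, we may assume that they fix $F_1$. Note that $\kappa$, $\kappa'$ and every cocycle with values in $\mu_{\ell^n}$ vanish at $z$.

\emph{Two new primes.} Take $g\in\Gamma$ such that $\eps(g)=1$ and $\bar r(g)$ has distinct eigenvalues. Let $v_1$ and $v_2$ be sequences of places with Frobenius elements $g$ and $gz$. Adding them to $Q$ gives a Taylor--Wiles system. Fix an isomorphism $\iota\colon\ZZ_\ell(1)\to\ZZ_\ell$.

The enlarged group $\Gamma^+$ has a homomorphism $\alpha$ to $\ZZ_\ell$ that vanishes on the decomposition groups at $S\cup Q$, and equals $\iota$ and $-\iota$ on tame inertia at $v_1$ and $v_2$. Indeed, by Poitou--Tate duality the obstructions modulo $\ell^n$ are the elements $\iota(u(g))-\iota(u(gz))$, where $u$ is a class with values in $\mu_{\ell^n}$ unramified outside $S\cup Q$. These are zero.

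Twist $\sigma$ by $(1+t)^{\pm\alpha/2}$, with the sign chosen so that $W$ is twisted by $(1+t)^\alpha$. For $t\in\varpi\mco$ this gives general points. The local representations at $\ell$ do not vary with $t$, and $W(\sigbar)$ has no invariants. So there is a finitely generated module $\mathfrak X$ over the principal ideal domain $\mco[\![t]\!][1/\ell]$ such that, over any Artinian quotient $A$, the Selmer group of the twist is $\Hom(\mathfrak X,A)$. The same holds for the other sign.

Thus, for all but finitely many $t$, neither Selmer group is larger than it is at $t=0$. Minimality forces $\mathfrak X$ to be free at $t=0$. Hence $\kappa$ lifts to a Selmer cocycle $\kappa+t\kappa_1$ over $E[t]/t^2$, and $d\kappa_1=-\alpha\cup\kappa$. After scaling $\kappa$, $\kappa_1$ and $\beta$, we may assume that $\kappa_1$ is integral.

\emph{Reciprocity.} The cochain $\Theta=\kappa_1\cup\kappa'-\alpha\cup\beta$ is a cocycle with values in $\mco(1)$. At the places of $S\cup Q$ the character $\alpha$ vanishes, and $\kappa_1$ and $\kappa'$ satisfy orthogonal local conditions. So the invariant of $\Theta$ is zero there.

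At $v_i$ write $\kappa'=dy$. The element $y=(g-1)^{-1}\kappa'(g)$ is the same for $i=1,2$. Locally $\Theta$ is cohomologous to $-\alpha\cup u_i$, where $u_i=\beta+\kappa\cup y$ is an unramified cocycle. Up to sign, the sum of all the local invariants is therefore
\[
\iota(u_2(gz))-\iota(u_1(g))=\iota(\beta(z))\ne0\,.
\]
This contradicts the reciprocity law.
\end{proof}

\section{The unitary group}\label{se:unitary}

\begin{chunk}\label{ch:unitary}
Define a level $\wt K$ for $\wt G$ as follows. It is hyperspecial outside $S'$. For $v\in S'$ it is $\overline{\mathsf U}_vK_v\mathsf U_v$, where $K_v=\prod_{w\mid v}K_w$ and the outer factors are deep congruence subgroups of the two unipotent radicals. We take them so deep that $\nu\circ\det$ extends to $\wt K_v$, trivially on both. Let $\wt V$ be a lattice in $\wt\xi$, twisted by these characters. At $v\in Q_N$ we use the Taylor--Wiles subgroup of the Iwahori subgroup of $\GL_4$.

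Consider the following commuting Hecke operators:
\begin{itemize}
\item the spherical operators at the places outside $S\cup Q_N$ that split in $F$;
\item at $Q_N$, the diamond operators and the four usual Iwahori operators;
\item at $v\in S'$, the double coset of the central element $z_v=\varpi_v$ of the Levi factor, and those of the operators $U_w$ in $\fm$ multiplied by a power of $z_v$.
\end{itemize}
The unnormalized Satake map \cite[\S2.1]{ACC} sends them to Hecke operators for $\GL_2$. Let $\wt\fm$ be the preimage of $\fm\otimes\psibar$. Its Galois representation is $\bar r$.

Localize at $\wt\fm$ the compactly supported, ordinary and boundary cohomology of the locally symmetric spaces $\wt X$ of $\wt G$, with coefficients in $\wt V$. Patching gives a triangle of perfect $\Lambda$-complexes
\[
C_c\longrightarrow C\longrightarrow C_\partial\,.
\]
From now on, Hecke algebras are generated by the spherical and diamond operators alone.
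\end{chunk}

\begin{chunk}\label{ch:facts}
We use the following known results.
\begin{enumerate}
\item[(U1)] By (T1) and \ref{ch:generic}, $\bar r$ is generic at $p$. Hence the localized mod $\varpi$ cohomology of $\wt X$ lies in degrees $\ge d$, and that with compact support in degrees $\le d$; see \cite{CS} and \cite[Theorem~1.3]{Kos}. So $C$ and $C_c$ are represented by free complexes in these degrees, and $\hh^d$ is torsion-free at each finite level. As usual for Taylor--Wiles primes, $\hh^d(C_c)\otimes_\Lambda\mco=\hh^d_c(\wt X_{\wt K},\wt V)_{\wt\fm}$.

\item[(U2)] Only the Siegel stratum contributes to the localized boundary cohomology \cite[Theorem~2.4.2]{ACC}. Its cohomology is a sum, over double cosets, of complexes $\RG(X_{K'},\RG(\mathsf U(\ZZ_\ell),\wt V))$. The spherical operators act on them through the Satake map. For the identity coset, $K'$ is $K$ with Taylor--Wiles level, and the projection to this summand respects all the operators in \ref{ch:unitary}; see \cite[\S2.1]{ACC}.

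\item[(U3)] Let $\gamma(t)=\mathrm{diag}(t,t,1,1)$, a cocharacter of the similitude group. Then $\wt X_{\wt K}$ is the Shimura variety of level $\wt K\gamma(\widehat\ZZ^\times)$, and likewise at Taylor--Wiles level. It is defined over $\QQ$ and has good reduction at $\ell$. Extend $\wt\xi$ to the similitude group. Then $G_{\QQ_\ell}$ acts on all our complexes, commuting with the Hecke operators.

The weight $e(\xi)$ of $\gamma$ on $\xi$ equals $n(\xi)$, up to a fixed sign and an additive constant. By Pink's theorem \cite{Pin}, inertia acts by $\eps^{e(\xi)}$ on the contribution of $\xi$ to (U2). For the identity coset, whose cusps are rational, so does all of $G_{\QQ_\ell}$.

\item[(U4)] The rational interior cohomology $\hh^d_!$ is crystalline, with Hodge--Tate weights among the $e(\xi)$. These are computed Hecke-equivariantly by the dual BGG complex \cite{Fal,LS,LP}. In particular, the $6^f$ discrete series of weight $\wt\xi$ correspond to the constituents $\xi$, and each contributes one dimension, of weight $e(\xi)$.
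\end{enumerate}

We also use Mok's classification \cite{Mok}, whose outstanding hypotheses are supplied by \cite{AGIKMS,HD}. With it, the Galois representations of \cite{Sch}, and hence (U2), are available for every CM field. Finally, we need two results from $\ell$-adic Hodge theory.
\begin{enumerate}
\item[(H1)] Suppose that all finite quotients of a Galois lattice are subquotients of crystalline lattices with weights in a fixed interval. Then the lattice is crystalline \cite{Liu}.
\item[(H2)] Consider a continuous pseudocharacter of $G_{\QQ_\ell}$ over a complete noetherian local $\mco$-algebra with finite residue field. The $\overline E$-points at which it is the trace of a crystalline representation with prescribed weights form a Zariski closed set. See \cite{WE}, and \cite{AHTW} for an arbitrary residual pseudocharacter.
\end{enumerate}
\end{chunk}

\begin{lemma}\label{le:classical}
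At any level, the spherical operators act semisimply on $\hh^d_!(\wt X,\wt V)_{\wt\fm}[1/\ell]$, and each eigensystem has cuspidal base change to $\GL_{4/F}$.

At level $\wt K$, the Hodge--Tate weight $e(\xi_0)$ occurs at most once in each generalized eigenspace of $\hh^d_c(\wt X_{\wt K},\wt V)_{\wt\fm}\otimes\overline E$.
\end{lemma}

\begin{proof}
Interior cohomology comes from the discrete spectrum, so it is semisimple. Each simple summand of an Arthur parameter gives a Galois representation stable under $\perp$. Since $\perp$ exchanges the two distinct constituents of $\bar r$, there is only one summand. By (T1), $\sigbar^\perp\not\cong\sigbar(\pm1)$, so the Arthur $\mathrm{SL}_2$ is trivial. The parameter is therefore a cuspidal representation $\Pi$ of $\GL_{4/F}$.

This $\Pi$ is tempered, and its Galois representation $r_\Pi$ satisfies local-global compatibility; see \cite{Car} and \cite[Theorem~2.1.1]{BLGGT}. By \cite{Mok}, each member of its packet occurs once in the discrete spectrum. Each is cuspidal, being tempered at infinity.

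Let $v\in S'$. By (T1), the restriction of $r_\Pi$ above $v$ splits as $\sigma_v\oplus\sigma_v^\perp$, where $\sigma_v$ lifts $\sigbar$. So the local packet consists of the constituents of $\operatorname{Ind}_P^{\wt G}\pi_v$, where $\pi_v$ is generic with parameter $\sigma_v$. By Jacquet's lemma, the part of the $(\wt K_v,\nu)$-isotypic space on which $z_v$ is invertible is the $(K_v,\nu)$-isotypic space of the Jacquet module.

By the geometric lemma, that Jacquet module has $\pi_v$ as a quotient. Modulo $\varpi$, the eigenvalue of $z_v$ on any other constituent is the eigenvalue on $\pi_v$ multiplied by $\zeta_v^{-2}u$ or $\zeta_v^{-4}u$. Here $u$ lies in a finite set determined by $q_v$ and the local constituents of $\rhobar$. By (T3), only $\pi_v$ survives localization at $\wt\fm$. So by \eqref{eq:local} the whole packet at $v$ contributes at most one dimension. The same is true at the hyperspecial places. By (U4) and (W2), the weight $e(\xi_0)$ occurs at most once in each eigenspace of $\hh^d_!$.

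It remains to see that $e(\xi_0)$ does not occur in the rational boundary cohomology. By (U3) and (W2), it could only come from non-Eisenstein, hence cuspidal, cohomology of $\GL_2$ with coefficients in $\xi_0$. Such cohomology exists only if $\xi_0$ is conjugate self-dual up to twist. That means $\mch_\tau\smallsetminus\mch_\tau(\xi_0)=\mch_\tau(\xi_0)+n$ for an integer $n$ independent of $\tau$. Then $j\le f$ or $j\ge3f$, contrary to (W1).
\end{proof}

\begin{chunk}\label{ch:interior}
Let $H_!$ be the image of $\hh^d(C_c)\to\hh^d(C)$, and $T$ its Hecke algebra. Let $H_{!,N}$ and $T_N$ be the corresponding objects at level $Q_N$. For an open ideal $\fa\subset\Lambda$, the map
\[
\hh^d(C_{c,N})/\fa=\hh^d(C_{c,N}/\fa)\longrightarrow\hh^d(C_N/\fa)
\]
factors through $H_{!,N}/\fa$. So each finite quotient of $H_!$, or of $T$, is a quotient of $H_{!,N}$, or of $T_N$, for almost all $N$. By (U4) and (H1), the fibres of $H_![1/\ell]$ at closed points are crystalline.
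\end{chunk}

\begin{lemma}\label{le:gma}
There is a generalized matrix algebra
\[
\mca=\begin{pmatrix}M_2(T)&M_2(B^+)\\ M_2(B^-)&M_2(T)\end{pmatrix},
\]
finite over $T$, and a continuous homomorphism $r\colon\Gamma\to\mca^\times$ with these properties.
\begin{enumerate}[\quad\rm(1)]
\item The image of $r$ spans $\mca$, and its diagonal blocks reduce to $\sigbar$ and $\sigbar^\perp$. Its traces generate $T$, and at Frobenius elements they are the usual Hecke operators.
\item Every continuous $\mca$-module of finite dimension over $E$ is crystalline above $\ell$.
\item $r(cgc)=\eps(g)^3J\,{}^tr(g)^{-1}J$, where $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in block form.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:classical}, $T_N$ is reduced and $\mco$-flat. Let $\mca_N$ be the $T_N$-span of the image of $G_F$ in the product of the representations $r_\Pi$. The traces generate $T_N$. For the spherical operators this holds because $\ell>4$. For the diamond operators it follows from local-global compatibility and Hensel's lemma.

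By \cite[Theorem~1.4.4]{BC09}, $\mca_N$ is a generalized matrix algebra of the stated shape. Under left multiplication it is a crystalline lattice with weights independent of $N$. The modules $B^\pm_N$ have boundedly many generators, because $\Hom(B_N^\pm,k)$ embeds in $\hh^1(G_{F,S\cup Q_N},W^\pm(\sigbar))$; see \cite[Theorem~1.5.5]{BC09}.

The rule $g^*=\eps(g)^3cg^{-1}c$ defines an anti-involution of $\mca_N$. By \cite[Lemma~1.8.2]{BC09} we can choose the matrix units so that $E_{ij}^*=E_{j+2,i+2}$ for $i,j\le2$. Then $*$ preserves $B_N^+=E_{11}\mca_NE_{33}$.

On an irreducible $r_\Pi$, the map $*$ is the adjoint for a symmetric bilinear form, by the sign theorem \cite[Theorem~1.2]{BC11}. There an element of $B_N^+$ acts as a multiple of $v\mapsto\langle v,u\rangle u$, where $u$ spans the image of $E_{11}$. Such a map is self-adjoint. On a reducible $r_\Pi$, which is semisimple, $B_N^+$ acts as zero. So $*$ fixes $B_N^+$ pointwise, and likewise $B_N^-$. This is (3).

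Now tensor $\mca_N$ with the finite quotients of $T$, and patch. Property (2) follows from (H1).
\end{proof}

\section{A criterion for rank one}

\begin{theorem}\label{th:rank}
In the situation of Section~\ref{se:setup}, assume {\rm(W1)}, {\rm(W2)}, {\rm(P1)} and {\rm(P2)}. Then $M_Q(V)$ has rank at most one on every component of $R_\infty(V)$.
\end{theorem}

\begin{proof}
Let $\mu\ge1$ be the rank on some component, and choose $Q$ and $\sigma$ as in Proposition~\ref{pr:selmer}. Let $Z$ be the component through $\sigma$ of the support of $\bM$.

Let $\wt\TT$ be the unitary Hecke algebra acting simultaneously on $C_c$, $C$, $C_\partial$, $\bM$ and the finitely many modules in Step~1 below. It is finite over $\Lambda$. Let $\eta\subset x$ be its primes below the generic point of $Z$ and below $\sigma$. Then $(\wt\TT/\eta)_x$ has dimension $m$, so $\eta\cap\Lambda$ has height $4s-m=a+b-1$.

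\smallskip
\emph{Step 1: $\eta$ kills $\hh^*(C_\partial)_\eta$, and $\hh^{d+a-1}(C_\partial)_\eta$ maps onto $\bM_\eta$.}

Since $\ell\notin\eta$, we may shrink the level at $S'$ to prove the first claim. So assume that \ref{ch:kunneth} applies to each $K'$ in (U2). Decompose each summand in (U2) according to the maximal ideals for $\GL_2$ and the eigenvalues at $Q$. The residual representation of each piece is $\sigbar$ or $\sigbar^\perp$. The automorphism $g\mapsto{}^tg^{-c}$, followed by a twist, exchanges the two cases. So we consider only the first.

After inverting $\ell$, the Leray spectral sequence of such a piece starts with the patched modules $M'$ obtained from $\hh^i(X_{K'},\xi)$, for the various $\xi$. Let $A'$ be the Hecke algebra of $M'$ for $\GL_2$, and suppose that it has a prime $\eta'$ above $\eta$. By going up, $\eta'$ lies in a prime above $x$. The Galois representation $\sigma'$ at that prime exists by \cite{Sch}. It lifts $\sigbar$ and satisfies $\sigma'\oplus\sigma'^\perp\cong\sigma\oplus\sigma^\perp$, so it is $\sigma$.

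The central character of $\xi$ gives the Hodge--Tate weights of $\det\sigma'$. Hence $n(\xi)=n(\xi_0)$, and $\xi=\xi_0$ by (W2). So the spectral sequence has only one row at $\eta$.

By (P2) and \ref{ch:kunneth}, the tangent space of $A'[1/\ell]$ at $\sigma$ embeds in $\hh^1_{\mathrm f}(\Gamma,\ad\sigma)$, which has dimension $m$. But $(A'/\eta')_\sigma$ already has dimension $m$. Thus $A'_\sigma$ is regular and $A'_{\eta'}$ is a field. This proves the first claim.

For the second, project to the identity coset. Its one surviving row gives $\bM_\eta$, in degree $3f-1+j=d+a-1$.

\smallskip
By (U1), $\hh^i(C)\to\hh^i(C_\partial)$ is surjective for $i=d$ and bijective for $i>d$. So $\eta$ kills $\hh^i(C)_\eta$ for $i>d$, and there is a surjection
\begin{equation}\label{eq:onto}
\hh^{d+a-1}(C)_\eta\twoheadrightarrow\bM_\eta\,.
\end{equation}
By (U3), $G_{\QQ_\ell}$ acts on the target through the character $\omega=\eps^{e(\xi_0)}$.

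\smallskip
\emph{Step 2: $\hh^d(C)_\eta$ is a $T_\eta$-module, and $\widehat T_\eta\cong D_{a,b}(\KK)$ for a field $\KK$.}

First, $\hh^d(C)_\eta\ne0$. Otherwise the cohomology of $C_\eta$ would have finite length and would equal its local cohomology. It would then vanish below degree $d+a+b-1$, contrary to \eqref{eq:onto}.

The module $\hh^d(C)$ is torsion-free over $\Lambda$, and $(\hh^d(C)/H_!)_\eta$ has finite length by Step~1. So $\wt\TT_\eta$ acts on $\hh^d(C)_\eta$ through $T_\eta$. As $T$ is finite and torsion-free over $\Lambda$, going down gives $\dim T_\eta=a+b-1$.

Let $I=B^+B^-$ be the reducibility ideal of $\mca$; see \cite[Proposition~1.5.1]{BC09}. The trace of $r$ is reducible on $Z$, so $I\subseteq\eta$. The upper diagonal block of $r$ is a deformation of $\sigbar$ to $T/I$. By Lemma~\ref{le:gma}(1) and (3), its traces generate $T/I$. By Lemma~\ref{le:gma}(2), the tangent space of $(T/I)_x$ therefore embeds in $\hh^1_{\mathrm f}(\Gamma,\ad\sigma)$. As in Step~1, it follows that $(T/I)_x$ is regular of dimension $m$, and so $IT_x=\eta T_x$.

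By \cite[Theorem~1.5.5]{BC09}, $\Hom_T(B^\pm,E)$ embeds in $\hh^1(\Gamma,W^\pm(\sigma))$, where $T$ acts on $E$ through $x$. The extensions in the image are $\mca$-modules, hence crystalline. By Lemma~\ref{le:gma}(3) their cocycles satisfy $\kappa(cgc)=-{}^t\kappa(g)$, so they descend to $\Gamma^+$. The image thus lies in $\hh^1_{\mathrm f}(\Gamma^+,W^\pm(\sigma))$.

By Proposition~\ref{pr:selmer}, the modules $B^\pm_x$ are generated by $a$ and $b$ elements, in some order. The $ab$ products of these generators generate $\eta T_\eta$, and they form a matrix whose $2\times2$ minors vanish. Choosing a coefficient field $\KK$, we get a surjection $D_{a,b}(\KK)\to\widehat T_\eta$. Its source is a domain of the same dimension as its target, so it is an isomorphism.

\smallskip
\emph{Step 3: a summand of rank at most one.}

By Step~2, $\eta$ contains a unique minimal prime $\mathfrak p$ of $T$, and $T_{\mathfrak p}$ is a field. Let $T'$ be the normalization of $T/\mathfrak p$. The characteristic polynomials of $\mco[G_{\QQ_\ell}]$ on the vector space $(H_!)_{\mathfrak p}$ have coefficients in $T'$. At each $\overline E$-point $y$ of $T'$ they define a semisimple representation $\Omega_y$.

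The constituents of $\Omega_y$ occur, with their multiplicities, in the fibre of $H_!$ at $y$. To see this, extend scalars to a valuation ring of $T_{\mathfrak p}$ that dominates $T'_y$, remove the torsion, and reduce. So every $\Omega_y$ is crystalline, by \ref{ch:interior}. There are finitely many possibilities for its weights, and $T'$ is a domain. By (H2), the weights of $\Omega_y$ do not depend on $y$.

Since $T'$ is a finite extension of $\Lambda$, it has a point above the augmentation $\Lambda\to\mco$. By (U1), the fibre of $H_!$ there is a quotient of a generalized eigenspace of $\hh^d_c(\wt X_{\wt K},\wt V)_{\wt\fm}\otimes\overline E$. Lemma~\ref{le:classical} now shows that the weight $e(\xi_0)$ occurs at most once in every $\Omega_y$. Hence so does the character $\omega$.

Choose a prime of $T'$ above $\eta$, and a point $y$ in its closure. Choose $\theta\in E[G_{\QQ_\ell}]$ with $\omega(\theta)=1$ that kills every constituent of $\Omega_y$ other than $\omega$. Then $1$ is at most a simple root of the characteristic polynomial of $\theta$ at $y$, and therefore also at $\eta$.

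Let $C'$ be the direct summand of the completion $\widehat C_\eta$ on which $\theta-1$ is topologically nilpotent. By Hensel's lemma, $\hh^d(C')$ has rank at most one over $\widehat T_\eta$.

\smallskip
\emph{Step 4: conclusion.}

Apply Proposition~\ref{pr:cyclic} to $C'[d]$, over the completion of $\Lambda$ at $\eta\cap\Lambda$ and with $A$ the completion of $\wt\TT_\eta$. It shows that $\hh^{d+a-1}(C')$ is cyclic. Since $\theta$ acts as the identity on $\bM_\eta$, this cyclic module maps onto $\bM_\eta$ by \eqref{eq:onto}. But $\bM_\eta$ is killed by $\eta$, and it has length at least $\mu$. Hence $\mu=1$.
\end{proof}

\section{Applications to Hecke modules}\label{se:applications}

Let $\mu_\Sigma$ be the rank of $M_Q(\mco)$ on the component of $R_\infty(\mco)$ that is generically ramified at every prime of $\Sigma$. This component is formally smooth over $\mco$; see \cite[\S3]{IKM2}. We show that $\mu_\Sigma\le1$ for a suitable $Q$.

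\begin{proposition}\label{pr:large}
If $f\ge2$, then $\mu_\Sigma\le1$.
\end{proposition}

\begin{proof}
Write $\Phi=\{\tau_1,\dots,\tau_f\}$, put $D_i=3^if$, and set
\[
\mch_{\tau_i}=\{1-D_i,\ 2-D_i,\ 1+D_i,\ 2+D_i\}\,.
\]
For each $i$ let $\mch_{\tau_i}(\xi_0)$ be either the lower pair or the upper pair. Then $\xi_0$ is a character, so we may take $V=\mco$. The choices can be made so that $j=4\lfloor f/2\rfloor$, which satisfies (W1).

For any constituent $\xi$ one has $n(\xi)=3f+2\sum_ie_iD_i+\delta$, where $e_i\in\{0,\pm1\}$ and $|\delta|\le f$. Here $e_i=-1$ for the lower pair, $e_i=1$ for the upper pair, and $e_i=0$ otherwise. For $\xi_0$ one has $\delta=0$. Uniqueness of balanced ternary expansions gives (W2). Now apply Theorem~\ref{th:rank}.
\end{proof}

\begin{chunk}
Suppose now that $f=1$ and that $\ell=\fl\bar\fl$ splits, with $\Phi$ inducing $\fl$. No character satisfies (W1), so we change the weight. For odd $\delta\ge3$, take $\mch=\{0,1,2,\delta\}$ and $\mch(\xi_0)=\{0,\delta\}$. Then $j=2$, and $\xi_0$ is a twist of $\Sym^{\delta-1}$ at $\fl$. Condition (W2) holds when $\delta>3$.

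Let $\lambda=\langle\det\rangle^{(1-\ell)/2}$, where $\langle\ \rangle$ is the projection $\ZZ_\ell^\times\to1+\ell\ZZ_\ell$. For $\delta=3$, $\ell-2$ and $\ell+2$ respectively, we use the following representations of $\PGL_2(\ZZ_\ell)$:
\begin{equation}\label{eq:three}
\Sym^2\otimes{\det}^{-1},\qquad\Sym^{\ell-3}\otimes\det\otimes\lambda,\qquad\Sym^{\ell+1}\otimes{\det}^{-1}\otimes\lambda\,.
\end{equation}
In each case let $V$ be the lattice whose twist by $\nu\circ\det$ is the image of $\hh^2(\mathsf U(\ZZ_\ell),\wt V)$ in $\xi_0$. The next lemma supplies local-global compatibility in these weights, so no further conjecture is needed.
\end{chunk}

\begin{lemma}\label{le:lgc}
Let $V$ be one of these lattices, and let $K'$ be maximal above $\ell$. The Hecke algebra $A$ of $\hh^2(Y_{K'},V)_\fm$ carries a deformation of $\rhobar$ with the properties in \ref{ch:standing} at all places except $\fl$.

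Let $\sigma_A$ be its twist by a suitable character of type $\nu$. At $\fl$, the representation $\sigma_A$ is a quotient of a crystalline lattice with weights in $[0,\delta]$. The trace of $\sigma_A\oplus\sigma_A^\perp$ lifts to a reduced finite flat $\mco$-algebra all of whose points are crystalline at $\fl$ with weights $\{0,1,2,\delta\}$.
\end{lemma}

\begin{proof}
Localized cohomology lies in degrees $1$ and $2$, so $\hh^2$ is right exact. Hence $\hh^2(Y_{K'},V)_\fm/\varpi^n$ is a quotient of a sum of copies of $\hh^2(Y_{K''},\mco)_\fm$, where $K''$ is deep enough at $\fl$. This gives the first assertion.

As $\mco_F^\times$ is finite, there is a global character $\chi$ of type $\nu$ at $\ell$ whose reduction is as in \ref{ch:twist}. Shrink the level at its conductor away from $\ell$, and localize only at spherical operators. The Leray spectral sequence in (U2) has two adjacent columns, so it degenerates. By right exactness, the twist of $\hh^2(Y_{K'},V)_\fm$ by $\chi$ is a subquotient of the boundary cohomology in degree $4$. By (U1) it is a subquotient of the torsion-free module $\hh^4(\wt X,\wt V)_{\wt\fm}$.

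Rationally, this module is an extension of a boundary part by the interior part. The boundary part comes from cusp forms on $\GL_{2/F}$. Both parts are semisimple, and they share no eigensystem, by Lemma~\ref{le:classical} and strong multiplicity one. So its Hecke algebra is reduced. All its Galois representations are crystalline with weights $\{0,1,2,\delta\}$. For the boundary part this follows from the main theorem of \cite{AHTW} and its corollary.

Form the generalized matrix algebra as in Lemma~\ref{le:gma}. It is a crystalline lattice. Its reducibility ideal vanishes in $A$, and its upper diagonal block becomes $\sigma_A$ there. So $\sigma_A$ is a quotient of this lattice.
\end{proof}

\begin{proposition}\label{pr:bianchi}
If $f=1$ and $\ell$ splits in $F$, then $\mu_\Sigma\le1$.
\end{proposition}

\begin{proof}
Let $V$ be the lattice with $\delta=\ell+2$, and make the choices of Section~\ref{se:setup} for it. The Jordan--H\"older factors of $V/\varpi$ are $k$ and the reductions of the first two representations in \eqref{eq:three}. They are distinct and self-dual, and none is a twist of the Steinberg representation.

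Let $\overline V$ be one of these factors. By Conjecture~B or Lemma~\ref{le:lgc}, the deformation acting on $M_Q(\overline V)$ is, up to twist, Fontaine--Laffaille at $\fl$. So $\dim M_Q(\overline V)\le\dim R_\infty(\mco)/\varpi$. In particular $M_Q(\overline V)$ is torsion over the ring of diamond operators modulo $\varpi$. By Poincar\'e duality, the patched $\hh^1$ with coefficients in $\overline V$ is zero.

It follows that $M_Q(V)$ is the only cohomology of its two-term complex. It is $\mco$-flat and Cohen--Macaulay, of dimension $\dim R_\infty(\mco)$. Moreover $M_Q(\mco)/\varpi$ is a subquotient of $M_Q(V)/\varpi$.

Lemma~\ref{le:lgc} and (H1) give (P2) in degree $2$, and duality gives it in degree $1$. By (H2), at each point of characteristic zero $\sigma\oplus\sigma^\perp$ has weights $\{0,1,2,\delta\}$ at $\fl$. Flatness at $\bar\fl$ shows that $\sigma^\perp$ accounts for $\{1,2\}$. Hence the $\mco$-flat module $M_Q(V)$ is a module over $R_\infty(V)$, and (P1) holds. By Theorem~\ref{th:rank}, its rank on each component is at most one.

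The geometric Breuil--M\'ezard conjecture holds for $\GL_2(\QQ_\ell)$ when $\ell\ge5$ and the residual representation is not scalar \cite{EG,Pas,HT}. It applies here, since $\rhobar$ is flat with determinant $\overline\eps$. It says that the cycle of $R_\fl/\varpi$ is the sum of the cycles attached to the three factors of $V/\varpi$. Each of these is the special fibre of a Fontaine--Laffaille lifting ring, and so is zero or reduced and irreducible. The nonzero ones are distinct, and the one attached to $k$ is the flat locus. So the flat locus occurs with multiplicity one.

Regard $R_\infty(\mco)$ and $R_\infty(V)$ as quotients of the ring with no condition at $\fl$. Let $\mathfrak q$ be the generic point of the special fibre of the component that defines $\mu_\Sigma$. Then
\[
\mu_\Sigma=\length(M_Q(\mco)/\varpi)_{\mathfrak q}\le\length(M_Q(V)/\varpi)_{\mathfrak q}\le\length(R_\infty(V)/\varpi)_{\mathfrak q}=1\,.\qedhere
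\]
\end{proof}

\begin{theorem}\label{th:main}
Let $F$ be a CM field of degree $2f$, and $\ell\ge5$ a prime unramified in $F$. If $f=1$, suppose that $\ell$ splits. Assume Conjectures A, B, C and D of \cite{IKM1} for $F$, as recalled in \ref{ch:standing}.

Let $\mcn_\es$ be prime to $\ell$, and let $\fm$ be a non-Eisenstein maximal ideal of $\TT(K_0(\mcn_\es))$. Suppose that $\rhobar_\fm$ has conductor $\mcn_\es$, is absolutely irreducible on $G_{F(\zeta_\ell)}$, and is decomposed generic. Let $\Sigma$ be any finite set of primes $w\nmid\ell\mcn_\es$ such that $q_w\not\equiv1\pmod\ell$ and $\rhobar_\fm(\Frob_w)$ has eigenvalues $\epsilon_w$ and $q_w\epsilon_w$, with $\epsilon_w=\pm1$.

Then $\hh_f(Y_0(\mcn_\Sigma),\mco)_{\fm_\Sigma}$ is free of rank one over $\TT_\Sigma$. In particular,
\[
\dim_k\hh^f(Y_0(\mcn_\Sigma),k)[\fm_\Sigma]=1\,.
\]
\end{theorem}

\begin{proof}
Patch the levels $\mcn_{\Sigma'}$, for all $\Sigma'\subseteq\Sigma$, with the system $Q$ used in Proposition~\ref{pr:large} or~\ref{pr:bianchi}. By \cite{IKM1}, this gives a family of rings and modules of the kind considered in \cite[\S3]{IKM2}. The extra places in $S$ only add power series variables.

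The rank $\mu_\es$ at minimal level is positive, because $\fm$ occurs there. Thus $\mu_\Sigma\le1\le\mu_\es$. By \cite[Theorem~4.1]{IKM2}, the inequality $\mu_\Sigma\le\mu_\es$ implies that every module in the family is free of rank $\mu_\es$. Hence $\mu_\es=\mu_\Sigma=1$ and $M_Q(\mco)\cong R_\infty(\mco)$.

Now reduce modulo the augmentation ideal of the diamond and framing variables. This shows that $\hh_f(Y_0(\mcn_\Sigma),\mco)_{\fm_\Sigma}$ is free of rank one over the deformation ring $R_\Sigma\cong\TT_\Sigma$. The last assertion follows by duality, since $f$ is the lowest degree in which the localized homology is nonzero.
\end{proof}

\end{document}
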